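\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\real}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Eform}{\mathcal E}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Matrix inequalities from scalar log-Sobolev inequalities]
{Matrix entropy decay and $L_p$-Poincar\'e inequalities from scalar logarithmic Sobolev inequalities}
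\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a scalar logarithmic Sobolev inequality controls matrix-valued functions of every size, with a loss that is doubly logarithmic in the dimension of the underlying space. Suppose that a symmetric Markov semigroup has logarithmic Sobolev constant $\alpha$, and heat trace at most $e^n$ at a time of order $1/\alpha$. Then the entropy of matrix-valued densities decays at the dimension-free rate $c\alpha$, with a prefactor $O(\log n)$, and the matrix $L_p$-Poincar\'e inequality holds with coefficient $O(\sqrt{p\log\log n/\alpha})$. For systems of $n$ spins, the previous general bound lost a factor $\log n$ in place of $\log\log n$. For log-concave measures on $\real^n$, the complete and the scalar logarithmic Sobolev constants agree up to a factor $O(\log\log n)$.
\end{abstract}

\maketitle

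\tableofcontents

\section{Introduction}

Pisier's inequality \cite{Pisier} bounds the $L_p$-norm of a centered function of a Gaussian vector by $C\sqrt p$ times the $L_p$-norm of its gradient. For scalar functions, the same growth follows from a logarithmic Sobolev inequality \cite{AS} or from its modified form \cite{APS}. Gao, Junge, Xu and Zhang \cite{GJXZ} recently proved the analogous implication for quantum Markov semigroups.

To apply their theorem to a random matrix $f(X)$, one needs the modified logarithmic Sobolev inequality for matrix-valued functions, uniformly in the size of the matrices. This is the complete inequality (CMLSI) of Gao, Junge and LaRacuente \cite{GJL}. What is known about the law of $X$ is almost always a scalar inequality. It is therefore natural to ask whether the scalar inequality already suffices. For the spectral gap it does, and this gives subexponential matrix concentration \cite{ABY,HT1,JW}. The role of logarithmic Sobolev inequalities was left open by Huang and Tropp \cite{HT1}. The scalar proofs cannot be repeated, because the complete forms of hypercontractivity and of the Rothaus lemma are false, already for $2\times2$ matrices \cite{BR,GJLL}.

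In this paper we show that the scalar inequality suffices up to a doubly logarithmic factor in the dimension of the underlying space. No curvature bound or product structure is required, and the size of the matrices does not enter.

We now state the results. Let $(\Omega,\mu)$ be a standard probability space with expectation $\E$. Let $T_t=e^{-tA}$ be a symmetric Markov semigroup on $\Omega$, with Dirichlet form $\Eform$. We assume that, for some $\alpha>0$,
\begin{equation}
 \alpha\Ent(g^2)\leq2\Eform(g,g),\qquad g\in{\rm dom}(A^{1/2})\text{ real-valued}.
 \tag{LSI}\label{eq:LSI}
\end{equation}
The dimension of the space is measured by the trace of the semigroup on $L_2(\mu)$. We assume that, for some $t_0\geq0$ and $n\geq16$,
\begin{equation}
 \Tr(T_{t_0})\leq e^n.
 \tag{TR}\label{eq:TR}
\end{equation}
On $\{-1,1\}^n$ this holds with $t_0=0$ for every reversible chain. For a log-concave measure on $\real^n$ satisfying \eqref{eq:LSI}, it holds with $t_0=4/\alpha$; see Section~\ref{sec:examples}.

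The semigroup acts entrywise on functions with values in $M_d$. For a bounded positive function $f:\Omega\to M_d$, put
\[
 \Ent(f)=\E\tr(f\log f)-\tr(\E f\log\E f).
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
There are universal constants $c,C>0$ such that, under \eqref{eq:LSI} and \eqref{eq:TR},
\begin{equation}\label{eq:main}
 \Ent(T_tf)\leq C(\log n)\,e^{-c\alpha t}\Ent(f),\qquad t\geq t_0,
\end{equation}
for every $d\geq1$ and every bounded positive $f:\Omega\to M_d$. In particular, for a universal constant $C_*$,
\begin{equation}\label{eq:tstar}
 \Ent(T_{t_*}f)\leq\frac14\Ent(f),\qquad\text{where}\quad t_*=t_0+\frac{C_*\log\log n}{\alpha}.
\end{equation}
\end{theorem}

Let $\Gamma(f,f)=\frac12(A(f)f+fA(f)-A(f^2))$ be the carr\'e du champ of a selfadjoint function $f$, and let $\|f\|_p=(\E\tr|f|^p)^{1/p}$.

\begin{theorem}\label{thm:poincare}
Assume \eqref{eq:LSI} and \eqref{eq:TR}. For all $2\leq p<\infty$, all $d\geq1$, and every bounded selfadjoint $f:\Omega\to M_d$ with $f,f^2\in{\rm dom}(A)$,
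\[
 \|f-\E f\|_p\leq4\sqrt{p\,t_*}\;\|\Gamma(f,f)^{1/2}\|_p.
\]
\end{theorem}

If the Fisher information cannot grow too fast along the semigroup, then \eqref{eq:tstar} gives CMLSI itself. This is the case under any lower curvature bound.

\begin{theorem}\label{thm:euclid}
Let $\dd\mu=e^{-V}\dd x$ be a probability measure on $\real^n$, $n\geq16$, where $V$ is smooth and $\nabla^2V\geq-\kappa$ for some $\kappa\geq0$. Assume \eqref{eq:LSI} for $\Eform(g,g)=\E|\nabla g|^2$, and put
\[
 t_*=\frac C\alpha\Bigl(\log\log n+\log\Bigl(2+\frac\kappa\alpha\Bigr)\Bigr),
\]
with a suitable universal constant $C$. Then for every $d\geq1$ and every smooth positive $f:\real^n\to M_d$ such that $f$, $f^{-1}$ and $\nabla f$ are bounded,
\[
 \Ent(f)\leq2t_*e^{2\kappa t_*}\sum_{i=1}^n\E\tr(\partial_if\,\partial_i\log f).
\]
In particular, if $\mu$ is log-concave, then its complete and scalar logarithmic Sobolev constants differ by a factor $O(\log\log n)$.
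\end{theorem}

The proof of Theorem~\ref{thm:main} has two steps. In the first, we regard $f(x)$ as a quantum state prepared from the point $x$, and we take $m$ copies of it. Let $U_m$ be the entropy of these copies after the semigroup has acted. We bound $2U_m-U_{2m}$ by the $L_2$-norms of certain \emph{scalar} functions, to which ordinary hypercontractivity applies. Thus $U_m$ nearly doubles when $m$ doubles. On the other hand, no number of copies reveals more than the point $x$ itself, so $U_m$ is essentially bounded by $n$. After about $\log n$ doublings, these two facts force $U_1$ to be small. This argument treats densities that are comparable to their mean. The second step removes that restriction by a weak type estimate, which replaces the Rothaus lemma.

The closest earlier results are due to Gao, Junge, LaRacuente and Li \cite{GJLL}. For finite reversible chains, they proved that the CMLSI constant is at least of order
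\[
 \frac{\alpha}{4+\log\log(1/\min_x\mu(x))}.
\]
For $n$ spins with bounded local interactions, this halves the entropy in time $O(\log n/\alpha)$, whereas \eqref{eq:tstar} takes time $O(\log\log n/\alpha)$. On general spaces they proved CMLSI under ultracontractivity, and this is the criterion used for random matrices in \cite[Corollary~7.3]{GJXZ}. Unlike ultracontractivity, \eqref{eq:TR} allows measures with Gaussian tails. Positivity of the CMLSI constant in finite dimensions is due to Gao and Rouz\'e \cite{GR}. Brannan, Gao and Junge \cite{BGJ} combined a lower curvature bound with an $L_\infty$ mixing time. Dimension-free results are known under additional structure, such as positive curvature \cite{HT2} and, very recently, for matroids \cite{Ercan}.

We do not settle the dimension-free question: we do not know whether the factor $\log n$ in \eqref{eq:main} can be removed. Also, for a general semigroup we obtain entropy decay with a prefactor, which is weaker than the differential inequality CMLSI.

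The paper is organized as follows. Section~\ref{sec:prelim} collects the tools. Sections~\ref{sec:bounded} and~\ref{sec:general} carry out the two steps of the proof of Theorem~\ref{thm:main}. Section~\ref{sec:poincare} derives Theorem~\ref{thm:poincare} and a criterion for CMLSI. Section~\ref{sec:examples} contains the proof of Theorem~\ref{thm:euclid}, and applications to spin systems and to quantum Markov semigroups.

\smallskip
{\bf Notation.} The unnormalized trace on $M_d$ is $\tr$. We write $\langle a,b\rangle=\tr(a^*b)$ and $|a|_2^2=\langle a,a\rangle$. The positive part of a selfadjoint matrix $h$ is $h_+$. The letters $c,C$ denote positive universal constants, which may change from line to line. We have not tried to optimize them.

\section{Preliminaries}\label{sec:prelim}

\subsection{Markov semigroups}
A symmetric Markov operator is a positive unital operator that is selfadjoint on $L_2(\mu)$. By Gross's theorem \cite{Gross} (see \cite[Chapter~6]{DS} for general symmetric semigroups), \eqref{eq:LSI} implies
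\begin{equation}\label{eq:gross}
 \|T_s\|_{L_{1+e^{-2\alpha s}}\to L_2}\leq1,\qquad\|T_s-\E\|_{L_2\to L_2}^2\leq e^{-2\alpha s}.
\end{equation}

\begin{definition}
Let $0<\eps\leq1/100$ and $n\geq16$. A symmetric Markov operator $T$ is called $(\eps,n)$-smoothing if $\|T\|_{L_{1+\eps}\to L_2}\leq1$ and $T$ has a kernel $k\geq0$ with respect to $\mu$ such that $\iint k^2\dd\mu\dd\mu\leq e^n$.
\end{definition}

Under \eqref{eq:LSI} and \eqref{eq:TR}, the operator $T_{t/2}$ is $(e^{-\alpha t},n)$-smoothing whenever $t\geq t_0$ and $e^{-\alpha t}\leq1/100$. Indeed, its squared Hilbert--Schmidt norm is $\Tr(T_t)\leq\Tr(T_{t_0})$.

We use the hypercontractivity of $T$ only in the following form. If $g$ is a scalar function with $0\leq g\leq R$ and $\E g=1$, then
\begin{equation}\label{eq:scalar-hc}
 \|Tg\|_2\leq\|g\|_{1+\eps}\leq R^\eps.
\end{equation}

\subsection{Relative entropy}
For matrices $\rho\geq0$ and $\sigma>0$, let
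\[
 D(\rho\|\sigma)=\tr(\rho\log\rho-\rho\log\sigma-\rho+\sigma).
\]
This function is jointly convex and positively homogeneous, and $\Ent(f)=\E D(f\|\E f)$. Hence symmetric Markov operators do not increase $\Ent$. Frenkel's formula \cite{Frenkel}, written as in \cite{HiTo}, states that
\begin{equation}\label{eq:frenkel}
 D(\rho\|\sigma)=\int_1^\infty\Bigl(\frac{\tr(\rho-\gamma\sigma)_+}{\gamma}+\frac{\tr(\sigma-\gamma\rho)_+}{\gamma^2}\Bigr)\dd\gamma.
\end{equation}
The function $h\mapsto\tr h_+=\max_{0\leq e\leq1}\tr(eh)$ is monotone, convex and subadditive. For positive $f$, define the tail function
\[
 m_f(\gamma)=\E\tr(f-\gamma\,\E f)_+,\qquad\gamma\geq1.
\]
It is nonincreasing in $\gamma$, and $m_{Sf}\leq m_f$ for every symmetric Markov operator $S$. By \eqref{eq:frenkel},
\begin{equation}\label{eq:tail-entropy}
 m_f(\lambda)\log\lambda\leq\int_1^\infty m_f(\gamma)\frac{\dd\gamma}\gamma\leq\Ent(f),\qquad\lambda\geq1.
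\end{equation}

For $a>0$ and $0\leq s\leq1$, the map $N_a^s(z)=saz+(1-s)za$ is a positive invertible operator on the Hilbert space $M_d$. Put
\[
 q_a^s(h)=\langle h,(N_a^s)^{-1}h\rangle=\max_z\bigl(2\operatorname{Re}\langle z,h\rangle-\langle z,N_a^sz\rangle\bigr),
 \qquad Q_a(h)=\int_0^1q_a^s(h)\dd s.
\]
Since $N^s_a$ is linear in $a$, both functions are jointly convex and subadditive in $(a,h)$, and decreasing in $a$. In an eigenbasis of $a$, one sees that $Q_a$ restricted to selfadjoint matrices is the Hessian of $\tr(a\log a)$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
 D(\rho\|\sigma)=\int_0^1(1-u)\,Q_{(1-u)\sigma+u\rho}(\rho-\sigma)\dd u.
\end{equation}
The next lemma is a variant of the comparison between $D$ and $Q$ in \cite{GR}.

\begin{lemma}\label{lem:DQ}
Let $\rho,\sigma>0$, $\Lambda\geq1$ and $0<\theta<1/2$. Then
\begin{align}
 D(\rho\|\sigma)&\leq\int_\Lambda^\infty\tr(\rho-\gamma\sigma)_+\frac{\dd\gamma}\gamma+\frac{(1+\Lambda)^2}2\,Q_{\sigma+\rho}(\rho-\sigma),\label{eq:D-upper}\\
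 \theta\,Q_{\sigma+\theta\rho}(\rho-\sigma)&\leq\frac2{\log(1/(2\theta))}\,D(\rho\|\sigma).\label{eq:D-lower}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{eq:frenkel} to the pair $(\rho,\frac{\rho+\sigma}2)$. After a change of variables in each term, we obtain
\[
 D\Bigl(\rho\Big\|\frac{\rho+\sigma}2\Bigr)=\int_1^\infty\Bigl(\frac{\tr(\rho-\gamma\sigma)_+}{\gamma(1+\gamma)^2}+\frac{\tr(\sigma-\gamma\rho)_+}{(1+\gamma)^2}\Bigr)\dd\gamma.
\]
A comparison of the weights with those in \eqref{eq:frenkel} shows that
\[
 D(\rho\|\sigma)\leq\int_\Lambda^\infty\tr(\rho-\gamma\sigma)_+\frac{\dd\gamma}\gamma+(1+\Lambda)^2D\Bigl(\rho\Big\|\frac{\rho+\sigma}2\Bigr).
\]
For any $\sigma'>0$ we have $(1-u)\sigma'+u\rho\geq(1-u)\sigma'$, so \eqref{eq:taylor} gives $D(\rho\|\sigma')\leq Q_{\sigma'}(\rho-\sigma')$. With $\sigma'=(\rho+\sigma)/2$, this proves \eqref{eq:D-upper}.

For $\theta\leq u\leq1/2$ we have $(1-u)\sigma+u\rho\leq\frac u\theta(\sigma+\theta\rho)$. On this interval the integrand in \eqref{eq:taylor} is therefore at least $\frac\theta{2u}Q_{\sigma+\theta\rho}(\rho-\sigma)$. Integration gives \eqref{eq:D-lower}.
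\end{proof}

\subsection{Two matrix inequalities}
The first is Lieb's triple matrix inequality \cite{Lieb}. We use it in the form given by Sutter, Berta and Tomamichel \cite{SBT}, which behaves well under tensor products.

\begin{lemma}\label{lem:lieb}
Let $\beta$ be the probability density $\beta(s)=\frac\pi2(\cosh(\pi s)+1)^{-1}$ on $\real$. For all positive definite matrices $a,b,c$,
\[
 \tr\exp(\log a-\log b+\log c)\leq\int_\real\tr\bigl(a\,b^{-\frac{1+is}2}c\,b^{-\frac{1-is}2}\bigr)\beta(s)\dd s.
\]
\end{lemma}

The second is a truncation device of Datta and Renner \cite{DR}. We include the proof of the version that we need.

\begin{lemma}\label{lem:DR}
Let $\rho\geq0$ and $\sigma>0$. Put $\Delta=(\rho-\sigma)_+$ and $G=\sigma^{1/2}(\sigma+\Delta)^{-1/2}$. Then
\[
 G\rho G^*\leq\sigma,\qquad G\sigma G^*\leq\sigma,\qquad\tr\bigl((1-G)\rho(1-G)^*\bigr)\leq\tr\Delta.
\]
\end{lemma}

\begin{proof}
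Both $\rho$ and $\sigma$ are dominated by $\sigma+\Delta$, and $G(\sigma+\Delta)G^*=\sigma$. This gives the first two claims. The trace in the third claim is at most
\[
 |(\sigma+\Delta)^{1/2}-\sigma^{1/2}|_2^2=\tr(2\sigma+\Delta)-2\tr\bigl(\sigma^{1/2}(\sigma+\Delta)^{1/2}\bigr)\leq\tr\Delta,
\]
because the square root is operator monotone.
\end{proof}

\section{Entropy decay from hypercontractivity: bounded densities}\label{sec:bounded}

Throughout this section, $T$ is $(\eps,n)$-smoothing and $f:\Omega\to M_d$ satisfies
\begin{equation}\label{eq:bounded}
 \gamma^{-1}\sigma\leq f\leq\gamma\sigma,\qquad\text{where }\sigma=\E f>0,\quad\tr\sigma=1,\quad\gamma\geq e.
\end{equation}
Write $f=g\rho$, where $g=\tr f$ is a scalar probability density and each $\rho(x)$ has trace one. For $m\geq1$, define
\[
 f_m=g\,\rho^{\otimes m},\qquad\sigma_m=\E f_m,\qquad U_m=\Ent(Tf_m).
\]
Since $\gamma^{-1}\leq g\leq\gamma$, we have $\gamma^{-2}\sigma\leq\rho\leq\gamma^2\sigma$. Hence $f_m=f\otimes\rho^{\otimes(m-1)}$ lies between $\gamma^{-2m}\sigma^{\otimes m}$ and $\gamma^{2m}\sigma^{\otimes m}$. So does its mean $\sigma_m$, and therefore
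\begin{equation}\label{eq:fm}
 f_m\leq\gamma^{4m}\sigma_m.
\end{equation}

The following doubling inequality is the key to the paper.

\begin{lemma}\label{lem:doubling}
For every $m\geq1$,
\[
 2U_m-U_{2m}\leq8\eps m\log\gamma.
\]
\end{lemma}

\begin{proof}
Let $a=Tf_m$ and $b=Tf_{2m}$. At every point, both partial traces of $b$ are equal to $a$. Moreover, $\E a=\sigma_m$ and $\E b=\sigma_{2m}$. It follows that
\[
 2U_m-U_{2m}=\E\tr\bigl(b(L-\log b)\bigr),\qquad L=\log(a\otimes a)-\log(\sigma_m\otimes\sigma_m)+\log\sigma_{2m}.
\]
Since $\E\tr b=1$, the Gibbs variational principle gives
\begin{equation}\label{eq:gibbs}
 2U_m-U_{2m}\leq\log\E\tr e^L.
\end{equation}

We apply Lemma~\ref{lem:lieb} pointwise, and use that $\sigma_{2m}$ is an average of tensor squares:
\[
 \sigma_{2m}=\int_\Omega\rho(w)^{\otimes m}\otimes\rho(w)^{\otimes m}\,g(w)\dd\mu(w).
\]
For $w\in\Omega$ and $s\in\real$, define a positive matrix and a scalar function by
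\[
 M_{w,s}=\sigma_m^{-\frac{1+is}2}\rho(w)^{\otimes m}\sigma_m^{-\frac{1-is}2},\qquad Z_{w,s}(x)=\tr\bigl(f_m(x)M_{w,s}\bigr).
\]
Then
\[
 \tr\bigl((a\otimes a)(M_{w,s}\otimes M_{w,s})\bigr)=\bigl(\tr(aM_{w,s})\bigr)^2=(TZ_{w,s})^2.
\]
Consequently,
\begin{equation}\label{eq:to-scalar}
 \E\tr e^L\leq\int_\real\int_\Omega\|TZ_{w,s}\|_2^2\;g(w)\dd\mu(w)\,\beta(s)\dd s.
\end{equation}
We have $\E Z_{w,s}=\tr(\sigma_mM_{w,s})=1$, and $0\leq Z_{w,s}\leq\gamma^{4m}$ by \eqref{eq:fm}. Thus \eqref{eq:scalar-hc} yields $\|TZ_{w,s}\|_2^2\leq\gamma^{8\eps m}$. The lemma follows from \eqref{eq:gibbs} and \eqref{eq:to-scalar}.
\end{proof}

\begin{lemma}\label{lem:saturation}
For every $m\geq1$, we have $U_m\leq n+\log\gamma$.
\end{lemma}

\begin{proof}
The pair $(Tf_m(y),\sigma_m)$ is the $\mu$-average in $x$ of the pairs $(k(x,y)f_m(x),f_m(x))$. By joint convexity of $D$,
\[
 U_m\leq\iint g(x)\,(k\log k-k+1)(x,y)\dd\mu(x)\dd\mu(y)=\iint g(x)\,k\log k\dd\mu\dd\mu.
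\]
Write $\log k=\log(k/g(x))+\log g(x)$. Jensen's inequality for the probability measure $g(x)k(x,y)\dd\mu(x)\dd\mu(y)$ gives
\[
 U_m\leq\log\iint k^2\dd\mu\dd\mu+\log\gamma\leq n+\log\gamma.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:bounded}
If $T$ is $(\eps,n)$-smoothing and $f$ satisfies \eqref{eq:bounded}, then
\[
 \Ent(Tf)\leq\delta\log\gamma,\qquad\text{where }\delta=7\eps\log(n/\eps).
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:doubling} says that $U_m/m\leq U_{2m}/(2m)+4\eps\log\gamma$. We use this $J=\lceil\log_2(n/\eps)\rceil$ times, starting from $m=1$, and then apply Lemma~\ref{lem:saturation}. Since $\log\gamma\geq1$,
\[
 U_1\leq2^{-J}(n+\log\gamma)+4\eps J\log\gamma\leq(2+4J)\,\eps\log\gamma.
\]
Finally, $2+4J\leq7\log(n/\eps)$ because $n/\eps\geq1600$.
\end{proof}

\begin{remark}
Combining the Gibbs principle with Lieb's inequality is a standard way to prove superadditivity of relative entropy; see, e.g., \cite{CLP}. Telescoping over many copies of a system is familiar from entropic de Finetti theorems \cite{BH}. The new point is \eqref{eq:to-scalar}: for copies prepared from the same classical point, the error term is an average of scalar $L_2$-norms. The loss in Theorem~\ref{thm:main} originates in the number $J$ of doublings.
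\end{remark}

\section{Entropy decay from LSI: general densities}\label{sec:general}

Proposition~\ref{prop:bounded} has $\log\gamma$ on the right-hand side, which can be much larger than $\Ent(f)$. We use \eqref{eq:frenkel} to split the entropy into a tail and a bulk. Fix $\Lambda=9^4$ and define
\[
 H(f)=\int_\Lambda^\infty m_f(\gamma)\frac{\dd\gamma}\gamma.
\]
Proposition~\ref{prop:bounded} will control the tail $H$, and the spectral gap will control the rest.

\subsection{A weak type estimate}
The next lemma says that $T$ lowers the height of a density from $\gamma$ to a small power of $\gamma$, except on a small fraction of its mass. The error is proportional to the mass of the density, however small that mass is.

\begin{lemma}\label{lem:weak}
Let $T$ be $(\eps,n)$-smoothing, and put $\eta=\eps\log^3(n/\eps)$. Let $\gamma\geq9$, $K\geq2$ and $\sigma>0$. If $\omega:\Omega\to M_d$ satisfies $0\leq\omega\leq\gamma\sigma$ and $\E\omega\leq\sigma$, then
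\[
 \E\tr\bigl(T\omega-4\gamma^{1/K}\sigma\bigr)_+\leq CK\eta\,\E\tr\omega.
\]
\end{lemma}

\begin{proof}
We cut $\omega$ into pieces on which $\E\omega$ is roughly proportional to $\sigma$. There are three steps.

\smallskip
\noindent\emph{\textbf{Step 1}: Decomposition.}
Let $w=\sigma^{-1/2}\omega\sigma^{-1/2}$, so that $0\leq w\leq\gamma$ and $\E w\leq1$. For $i\geq0$, put $R_i=\gamma^{2^i}$ and $c_i=2(i+1)^2$. Consider the spectral projections
\[
 e_0=\1_{(R_0^{-2},1]}(\E w),\qquad e_i=\1_{(R_i^{-2},R_i^{-1}]}(\E w),\quad i\geq1.
\]
Their sum is the support of $\E w$, which dominates the support of $w$ almost everywhere. We discard the indices with $e_i=0$. Since $\sum_ic_i^{-1}\leq1$, the Cauchy--Schwarz inequality gives $w\leq\sum_ic_ie_iwe_i$. Define
\[
 \omega_i=\sigma^{1/2}e_iwe_i\sigma^{1/2},\qquad\bar\omega_i=\E\omega_i,\qquad\sigma_i=\sigma^{1/2}e_i\sigma^{1/2}.
\]
Then $\omega\leq\sum_ic_i\omega_i$, $\sum_i\sigma_i\leq\sigma$ and $\sum_i\bar\omega_i=\E\omega$. It therefore suffices to prove, for every $i$, that
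\begin{equation}\label{eq:piece}
 \E\tr\bigl(c_iT\omega_i-4\gamma^{1/K}\sigma_i\bigr)_+\leq CK\eta\tr\bar\omega_i.
\end{equation}
By construction,
\begin{equation}\label{eq:piece-bounds}
 \omega_i\leq\gamma\sigma_i\leq R_i^3\bar\omega_i\quad(i\geq0),\qquad\bar\omega_0\leq\sigma_0,\qquad\bar\omega_i\leq R_i^{-1}\sigma_i\quad(i\geq1).
\end{equation}

\smallskip
\noindent\emph{\textbf{Step 2}: The indices with $2^i<n/\eps$.}
On the support of $\bar\omega_i$, the function
\[
 f=\frac{\omega_i+\bar\omega_i}{2\tr\bar\omega_i}
\]
satisfies \eqref{eq:bounded} with the constant $R_i^3$. By Proposition~\ref{prop:bounded}, $\Ent(Tf)\leq3\delta\log R_i$. By \eqref{eq:tail-entropy}, $m_{Tf}(R_i^{1/K})\leq3K\delta$. Hence
\[
 \E\tr\bigl(T\omega_i-2R_i^{1/K}\bar\omega_i\bigr)_+\leq6K\delta\tr\bar\omega_i.
\]
Moreover, $2c_iR_i^{1/K}\bar\omega_i\leq4\gamma^{1/K}\sigma_i$. For $i=0$ this follows from $c_0=2$. For $i\geq1$ it follows from \eqref{eq:piece-bounds}, since $2c_iR_i^{-1/2}\leq4$ when $\gamma\geq9$. Thus the left-hand side of \eqref{eq:piece} is at most $6c_iK\delta\tr\bar\omega_i$. As $c_i\leq C\log^2(n/\eps)$, this proves \eqref{eq:piece}.

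\smallskip
\noindent\emph{\textbf{Step 3}: The indices with $2^i\geq n/\eps$.}
Here $i\geq2$, so $\gamma\leq R_i^{1/4}$. Also $\log R_i\geq2^{i+1}\geq8n$. Let $v(y)=\int k(x,y)^2\dd\mu(x)$. For a vector $\xi$, apply the Cauchy--Schwarz inequality to the scalar function $\langle\xi,\omega_i\xi\rangle$. Together with \eqref{eq:piece-bounds}, this gives
\[
 T\omega_i(y)\leq\bigl(\gamma\,v(y)/R_i\bigr)^{1/2}\sigma_i.
\]
Outside the set $B=\{v>R_i^{1/4}\}$, we therefore have $c_iT\omega_i\leq c_iR_i^{-1/4}\sigma_i\leq4\sigma_i$. So only $B$ contributes to \eqref{eq:piece}. By Markov's inequality,
\[
 \mu(B)\leq e^nR_i^{-1/4}\leq R_i^{-1/8}.
\]
The scalar density $g_i=\tr\omega_i/\tr\bar\omega_i$ is bounded by $R_i^3$. Hence \eqref{eq:scalar-hc} gives
\[
 \E(\1_B\,Tg_i)\leq R_i^{3\eps}\mu(B)^{1/2}\leq R_i^{-1/32}.
\]
The left-hand side of \eqref{eq:piece} is thus at most $c_iR_i^{-1/32}\tr\bar\omega_i$. Since
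\[
 c_iR_i^{-1/32}\leq2(i+1)^2e^{-2^i/16}\leq C2^{-i}\leq C\eps,
\]
the proof is complete.
\end{proof}

\subsection{The tail}

\begin{proposition}\label{prop:tail}
Let $T$ be $(\eps,n)$-smoothing. For every bounded positive $f:\Omega\to M_d$ with $\E f>0$,
\[
 H(Tf)\leq C\eps^{1/5}(\log n)\Ent(f).
\]
\end{proposition}

\begin{proof}
Let $\sigma=\E f$ and $a=f^{1/2}$. Fix $\gamma\geq9$ and $K\geq2$. We truncate $a$ at the two heights $\gamma$ and $\gamma^K$. Apply Lemma~\ref{lem:DR} pointwise to the pairs $(f,\gamma\sigma)$ and $(f,\gamma^K\sigma)$, and multiply $a$ on the left by the resulting matrices. We obtain measurable functions $a_1$ and $b$ such that
\begin{align*}
 a_1a_1^*&\leq\gamma\sigma,&\E|a-a_1|_2^2&\leq m_f(\gamma),\\
 bb^*&\leq\gamma^K\sigma,&\E|a-b|_2^2&\leq m_f(\gamma^K).
\end{align*}

Next we correct the mean of $bb^*$. Since $\E(bb^*)\leq2\sigma+2\E((a-b)(a-b)^*)$, we have $\tr(\E(bb^*)-2\sigma)_+\leq2m_f(\gamma^K)$. Let $G$ be the constant matrix given by Lemma~\ref{lem:DR} for the pair $(\E(bb^*),2\sigma)$, and put $a_2=Gb$. Then
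\[
 a_2a_2^*\leq\gamma^KG\sigma G^*\leq\gamma^K\sigma,\qquad\E(a_2a_2^*)\leq2\sigma,\qquad\E|b-a_2|_2^2\leq2m_f(\gamma^K).
\]
In particular, the remainder $r=a-a_2$ satisfies $\E|r|_2^2\leq6m_f(\gamma^K)$.

The middle piece $\omega=(a_2-a_1)(a_2-a_1)^*$ satisfies
\[
 \omega\leq4\gamma^K\sigma,\qquad\E\omega\leq(4+2\gamma)\sigma\leq4\gamma\sigma,\qquad\E\tr\omega\leq14m_f(\gamma).
\]
We apply Lemma~\ref{lem:weak} with the height $\gamma^K$ and the reference matrix $4\gamma\sigma$. It gives
\[
 \E\tr(T\omega-16\gamma^2\sigma)_+\leq CK\eta\,m_f(\gamma).
\]
From $a=a_1+(a_2-a_1)+r$ we get $f\leq3(\gamma\sigma+\omega+rr^*)$. Since $3\gamma+48\gamma^2\leq\gamma^4$, it follows that
\[
 m_{Tf}(\gamma^4)\leq CK\eta\,m_f(\gamma)+18\,m_f(\gamma^K).
\]
Integrate this against $\dd\gamma/\gamma$ over $[9,\infty)$. By \eqref{eq:tail-entropy},
\[
 H(Tf)\leq C\Bigl(K\eta+\frac1K\Bigr)\Ent(f).
\]
If $\eta\leq1/4$, we choose $K=\eta^{-1/2}$. In any case $H(Tf)\leq\Ent(f)$. Therefore
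\[
 H(Tf)\leq C\min\{1,\eta^{1/2}\}\Ent(f)\leq C\eta^{1/3}\Ent(f).
\]
It remains to note that $\eta^{1/3}=\eps^{1/3}\log(n/\eps)\leq C\eps^{1/5}\log n$.
\end{proof}

\subsection{The bulk}
Let $\theta$ be the universal constant defined by $\log(1/(2\theta))=4(1+\Lambda)^2$.

\begin{proposition}\label{prop:bulk}
Let $S$ be a symmetric Markov operator with $\|S-\E\|_{L_2\to L_2}^2\leq\theta$. If $f:\Omega\to M_d$ is positive and $f,f^{-1}$ are bounded, then
\[
 \Ent(Sf)\leq H(f)+\frac12\Ent(f).
\]
\end{proposition}

\begin{proof}
Let $\sigma=\E f$ and $h=f-\sigma$. Fix $s\in[0,1]$ and omit it from the notation. Put
\[
 z=(N_{\sigma+\theta f})^{-1}h,\qquad h_1=N_\sigma z,\qquad h_2=\theta N_fz.
\]
Then $h=h_1+h_2$ and
\begin{equation}\label{eq:split}
 q_{\sigma+\theta f}(h)=q_\sigma(h_1)+\theta^{-1}q_f(h_2).
\end{equation}
The form $q_\sigma$ is a fixed Hilbertian form, so the assumption on $S$ gives
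\[
 \E q_\sigma(Sh_1)\leq\theta\,\E q_\sigma(h_1)+q_\sigma(\E h_1).
\]
Since $\E h_1=-\E h_2$, joint convexity shows that both $q_\sigma(\E h_1)$ and $\E q_{Sf}(Sh_2)$ are at most $\E q_f(h_2)$. By subadditivity and \eqref{eq:split},
\begin{align*}
 \E q_{\sigma+Sf}(Sh)&\leq\E q_\sigma(Sh_1)+\E q_{Sf}(Sh_2)\\
 &\leq\theta\,\E q_\sigma(h_1)+2\,\E q_f(h_2)\leq2\theta\,\E q_{\sigma+\theta f}(h).
\end{align*}
We integrate in $s$ and use \eqref{eq:D-lower}. This gives
\[
 \E Q_{\sigma+Sf}(Sf-\sigma)\leq\frac4{\log(1/(2\theta))}\Ent(f)=\frac{\Ent(f)}{(1+\Lambda)^2}.
\]
Now \eqref{eq:D-upper} yields $\Ent(Sf)\leq H(Sf)+\frac12\Ent(f)$, and $H(Sf)\leq H(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By adding a small multiple of the identity and passing to the limit, we may assume that $f^{-1}$ is bounded. Let $t\geq t_0$ and $\eps=e^{-\alpha t}$. If $\eps>1/100$, then \eqref{eq:main} follows from $\Ent(T_tf)\leq\Ent(f)$. Otherwise $T=T_{t/2}$ is $(\eps,n)$-smoothing.

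Let $s_0=(2\alpha)^{-1}\log(1/\theta)$ and $S=T_{s_0}$. By \eqref{eq:gross}, Proposition~\ref{prop:bulk} applies to $S$. We iterate it $j=\lfloor t/(2s_0)\rfloor$ times, starting from $Tf$. As $S$ does not increase $H$, we obtain
\[
 \Ent(T_tf)\leq\Ent(S^jTf)\leq2H(Tf)+2^{-j}\Ent(f).
\]
By Proposition~\ref{prop:tail}, the right-hand side is at most
\[
 \bigl(Ce^{-\alpha t/5}\log n+2e^{-c\alpha t}\bigr)\Ent(f).
\]
This proves \eqref{eq:main}. Since $\log\log n\geq1$, \eqref{eq:tstar} follows for $C_*$ large enough.
\end{proof}

\section{$L_p$-Poincar\'e inequalities and CMLSI from entropy decay}\label{sec:poincare}

In this section $\tau=\E\otimes\tr$, and $\Eform(f,g)=\tau(f^*Ag)$ is the Dirichlet form on matrix-valued functions. The only input from the previous sections is \eqref{eq:tstar}.

\subsection{$L_p$-Poincar\'e inequalities}
We follow the heat flow argument of \cite{GJXZ}, and observe that it needs entropy contraction only at a single time. For $1<q<2$ and a bounded positive function $z$, put $z_t=T_tz$ and
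\[
 D_q(z)=\tau(z^q)-\tau((\E z)^q),\qquad I_q(z_t)=\tau(z_t^{q-1}Az_t),\quad t>0.
\]
We use the following facts from \cite[Lemmas~3.2, 3.3 and~4.3]{GJXZ}. For a constant $c_q>0$,
\begin{equation}\label{eq:beckner}
 D_q(z)=c_q\int_0^\infty\Ent(z+s\1)\,s^{q-2}\dd s,\qquad-\frac{\dd}{\dd t}D_q(z_t)=qI_q(z_t).
\end{equation}
If $x$ is bounded and selfadjoint, with $x,x^2\in{\rm dom}(A)$, then
\begin{equation}\label{eq:weighted-CS}
 |\Eform(z_t,x)|^2\leq\frac2{q-1}\,I_q(z_t)\,\tau\bigl(z_t^{2-q}\Gamma(x,x)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
By continuity in $p$, we may assume that $p>2$. Let $q=p/(p-1)$ and $x=f-\E f$, and let $z$ be bounded and positive. By \eqref{eq:tstar} and \eqref{eq:beckner},
\[
 D_q(z_{jt_*})\leq4^{-j}D_q(z)\leq4^{-j}\|z\|_q^q,\qquad j\geq0.
\]
The Cauchy--Schwarz inequality on each interval $[jt_*,(j+1)t_*]$ gives
\[
 \int_0^\infty\sqrt{I_q(z_t)}\dd t\leq\sum_{j\geq0}\sqrt{t_*D_q(z_{jt_*})}\leq2\sqrt{t_*}\,\|z\|_q^{q/2}.
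\]
By H\"older's inequality and the contractivity of $T_t$ on $L_q$,
\[
 \tau\bigl(z_t^{2-q}\Gamma(x,x)\bigr)\leq\|z\|_q^{2-q}\,\|\Gamma(f,f)^{1/2}\|_p^2.
\]
Since $\E x=0$ and $1/(q-1)\leq p$, it follows from \eqref{eq:weighted-CS} that
\[
 |\tau(zx)|\leq\int_0^\infty|\Eform(z_t,x)|\dd t\leq2\sqrt{2pt_*}\,\|z\|_q\,\|\Gamma(f,f)^{1/2}\|_p.
\]
The choices $z=x_\pm^{p-1}$ give $\|x_\pm\|_p\leq2\sqrt{2pt_*}\,\|\Gamma(f,f)^{1/2}\|_p$. As $\|x\|_p^p=\|x_+\|_p^p+\|x_-\|_p^p$, the theorem follows.
\end{proof}

\begin{corollary}\label{cor:tail}
In the setting of Theorem~\ref{thm:poincare}, suppose that $\Gamma(f,f)\leq v\1$ for some $v>0$. Then the operator norm satisfies
\[
 \mu\bigl\{\|f-\E f\|_{M_d}\geq s\bigr\}\leq e^2d\exp\Bigl(-\frac{s^2}{16e^2t_*v}\Bigr),\qquad s>0.
\]
\end{corollary}

\begin{proof}
Let $p=s^2/(16e^2t_*v)$. There is nothing to prove if $p<2$. Otherwise, Markov's inequality bounds the probability by $d(4\sqrt{pt_*v}/s)^p=de^{-p}$.
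\end{proof}

\subsection{CMLSI}
For a positive $f\in{\rm dom}(A^{1/2})$ with $f$ and $f^{-1}$ bounded, let $I(f)=\Eform(f,\log f)$ be the Fisher information. CMLSI is the inequality $\Ent(f)\leq MI(f)$, with $M$ independent of $f$ and $d$. Passing from entropy decay to CMLSI through the growth of $I$ is the method of \cite{BGJ}.

\begin{proposition}\label{prop:cmlsi}
Assume \eqref{eq:LSI} and \eqref{eq:TR}. Let $f$ be as above and $\kappa\geq0$. If $I(T_tf)\leq e^{2\kappa t}I(f)$ for all $t\geq0$, then
\[
 \Ent(f)\leq2t_*e^{2\kappa t_*}I(f).
\]
\end{proposition}

\begin{proof}
The derivative of $\Ent(T_tf)$ is $-I(T_tf)$. By \eqref{eq:tstar},
\[
 \frac34\Ent(f)\leq\int_0^{t_*}I(T_tf)\dd t\leq t_*e^{2\kappa t_*}I(f).\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Measures on $\real^n$}
Here $A=-\Delta+\nabla V\cdot\nabla$. The semigroup need not be ultracontractive, as the Gaussian measure shows.

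\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
We verify the hypotheses of Proposition~\ref{prop:cmlsi} in two steps. We may assume that $\mu$ is centered.

\smallskip
\noindent\emph{\textbf{Step 1}: The heat trace.}
Under $\nabla^2V\geq-\kappa$, Wang's Harnack inequality \cite{Wang} states that, for bounded scalar $g$,
\[
 (T_tg(x))^2\leq T_t(g^2)(y)\exp\Bigl(\frac{\kappa|x-y|^2}{1-e^{-2\kappa t}}\Bigr).
\]
The coefficient of $|x-y|^2$ is read as $1/(2t)$ when $\kappa=0$. At $t=1/\alpha$ it is at most $b=\kappa+\alpha/2$. We take logarithms, integrate in $y$, and use Jensen's inequality. The Poincar\'e inequality gives $\int|y|^2\dd\mu\leq n/\alpha$. Thus $T_{1/\alpha}$ has a kernel $k_{1/\alpha}$, and
\[
 \|k_{1/\alpha}(x,\cdot)\|_2^2\leq\exp\bigl(b(|x|^2+n/\alpha)\bigr).
\]
Let $\lambda=\alpha/(8b)$, and define $s$ by $e^{-2\alpha s}=\lambda$. By \eqref{eq:gross} and interpolation between $L_1$ and $L_2$,
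\[
 \|k_{1/\alpha+s}(x,\cdot)\|_2^2\leq\|k_{1/\alpha}(x,\cdot)\|_{1+\lambda}^2\leq\|k_{1/\alpha}(x,\cdot)\|_2^{4\lambda}\leq\exp\Bigl(\frac{\alpha|x|^2+n}4\Bigr).
\]
Herbst's argument gives $\int e^{u\cdot x}\dd\mu(x)\leq e^{|u|^2/(2\alpha)}$. Averaging over a Gaussian vector $u$ of covariance $\alpha/2$, we get $\int e^{\alpha|x|^2/4}\dd\mu\leq2^{n/2}$. Since $e^{n/4}2^{n/2}\leq e^n$, condition \eqref{eq:TR} holds with
\[
 t_0=\frac2\alpha+2s=\frac{2+\log(4+8\kappa/\alpha)}\alpha.
\]

\smallskip
\noindent\emph{\textbf{Step 2}: The Fisher information.}
We have $I(f)=\sum_i\E Q_f(\partial_if)$. Let $X_t^x$ solve
\[
 \dd X_t=\sqrt2\dd B_t-\nabla V(X_t)\dd t,\qquad X_0=x,
\]
and let $\mathbf E$ be the expectation over the Brownian motion $B$. The Jacobian $J_t=\partial X_t^x/\partial x$ satisfies $J_t'=-\nabla^2V(X_t^x)J_t$, so $\|J_t\|\leq e^{\kappa t}$. Moreover,
\[
 T_tf(x)=\mathbf Ef(X_t^x),\qquad\partial_iT_tf(x)=\mathbf E\sum_j(J_t)_{ji}\,\partial_jf(X_t^x).
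\]
Each $Q_a$ is a positive quadratic form, and $Q$ is jointly convex. Hence
\[
 \sum_iQ_{T_tf}(\partial_iT_tf)\leq e^{2\kappa t}\,T_t\Bigl(\sum_jQ_f(\partial_jf)\Bigr).
\]
Integration gives $I(T_tf)\leq e^{2\kappa t}I(f)$. The theorem now follows from Proposition~\ref{prop:cmlsi}.
\end{proof}

\begin{remark}
For $n<16$, the same proof applies with $n$ replaced by $16$. Thus in every finite dimension, LSI and CMLSI are qualitatively equivalent for smooth potentials whose Hessian is bounded below. According to the recent preprint \cite{OpenAI}, a centered log-concave measure whose linear functionals are subgaussian with parameter $a$ satisfies \eqref{eq:LSI} with $\alpha\geq c/a^2$. Combined with that result, Theorem~\ref{thm:poincare} gives the coefficient $Ca\sqrt{p\log\log n}$ for all such measures with smooth potential.
\end{remark}

\subsection{Finite Markov chains and spin systems}
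If $\Omega$ is finite, then \eqref{eq:TR} holds with $t_0=0$ and $n=\max\{16,\log|\Omega|\}$. The smallest mass of $\mu$ plays no role.

\begin{corollary}
Let $\Omega\subseteq\{1,\dots,r\}^N$ and $n=\max\{16,N\log r\}$. For every reversible chain on $\Omega$ satisfying \eqref{eq:LSI}, every $2\leq p<\infty$, and every selfadjoint $f:\Omega\to M_d$,
\[
 \|f-\E f\|_p\leq C\sqrt{\frac{p\log\log n}\alpha}\;\|\Gamma(f,f)^{1/2}\|_p.
\]
\end{corollary}

This applies to Glauber dynamics, conservative dynamics and non-local dynamics alike. Nothing is assumed about the interaction, or about the measures obtained by conditioning on some of the spins.

\subsection{Quantum Markov semigroups from group actions}
Let $G$ be a finite group, and let $\nu:G\to\real_+$ satisfy $\nu(h)=\nu(h^{-1})$. Assume that the random walk with generator
\[
 Ag(x)=\sum_{h\in G}\nu(h)\bigl(g(x)-g(xh)\bigr)
\]
satisfies \eqref{eq:LSI} for the uniform measure. For a projective unitary representation $u$ of $G$ on $\mathbb C^d$, define
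\[
 \mathcal L(a)=\sum_{h\in G}\nu(h)(a-u_hau_h^*),\qquad E(a)=\frac1{|G|}\sum_{x\in G}u_xau_x^*.
\]
Then $(e^{-t\mathcal L})$ is a quantum Markov semigroup on $M_d$, in general non-ergodic, with fixed-point expectation $E$. Denote its carr\'e du champ by $\Gamma_{\mathcal L}$.

\begin{corollary}
Let $n=\max\{16,\log|G|\}$. For every representation $u$, all $\rho>0$ and $t\geq0$,
\[
 D\bigl(e^{-t\mathcal L}\rho\,\|\,E\rho\bigr)\leq C(\log n)\,e^{-c\alpha t}D(\rho\|E\rho).
\]
For every selfadjoint $a\in M_d$ and $2\leq p<\infty$,
\[
 \|a-E(a)\|_p\leq C\sqrt{\frac{p\log\log n}\alpha}\;\|\Gamma_{\mathcal L}(a,a)^{1/2}\|_p.
\]
If $\nu$ is constant on conjugacy classes, then in addition
\[
 D(\rho\|E\rho)\leq\frac{C\log\log n}\alpha\tr\bigl(\mathcal L(\rho)\log\rho\bigr).
\]
\end{corollary}

\begin{proof}
We use the transference method of \cite{GJL,BJLRS}. The map $\pi(a)(x)=u_xau_x^*$ is a trace preserving $*$-homomorphism from $M_d$ to the $M_d$-valued functions on $G$. It satisfies $A\pi=\pi\mathcal L$ and $\E\pi(a)=E(a)=\pi(E(a))$. In particular, $\Ent(\pi(\rho))=D(\rho\|E\rho)$. The first two claims follow from Theorems~\ref{thm:main} and~\ref{thm:poincare}.

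For the last claim, note that
\[
 I(f)=\frac1{|G|}\sum_{x,h\in G}\nu(h)\,D\bigl(f(x)\|f(xh)\bigr).
\]
This functional is convex and invariant under left translations. If $\nu$ is constant on conjugacy classes, then $T_t$ is an average of left translations. Hence $I(T_tf)\leq I(f)$, and Proposition~\ref{prop:cmlsi} applies to $f=\pi(\rho)$ with $\kappa=0$.
\end{proof}

Since $u\otimes\1$ is again a representation, all three inequalities remain valid in the presence of an arbitrary finite-dimensional reference system.

\end{document}
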